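\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Compact isometric pairs are boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a theorem of Sacksteder type in arbitrary codimension. Given
isometric immersions of a compact $n$-manifold into $\R^{n+p}$ and
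$\R^{n+q}$, consider the subsets along which they are congruent to first
order. The convex hulls of these subsets form a compact set to which both
immersions extend isometrically. We show that the manifold bounds in this
set whenever $(p+1)(q+1)\leq n$. For analytic immersions it suffices that
$p+q<n$, and after blowing up there is a global analytic ruled extension.
As an application, a compact submanifold cannot be isometrically deformed
in these codimensions into a ball of radius smaller than its filling radius.
\end{abstract}

\section{Introduction}

The rigidity problem asks to what extent a Euclidean submanifold is
determined by its metric. In low codimension it is locally determined up
to congruence if its second fundamental form is sufficiently
nondegenerate; see \cite{Al} and \cite{CD}. Without such a hypothesis,
congruence is too much to expect, since every submanifold of a deformable
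submanifold inherits its deformations. This led Dajczer and Florit
\cite{DF3} to call a pair of isometric immersions
$f\colon M^n\to\R^{n+p}$ and $\hat f\colon M^n\to\R^{n+q}$ {\it genuine}
if it nowhere arises by restriction from an isometric pair of larger
dimension.

One expects compactness to force a pair to extend. Sacksteder \cite{Sa}
proved that a compact hypersurface of dimension $n\geq3$ is rigid unless
its totally geodesic points disconnect it. Dajczer and Gromoll \cite{DG}
treated the case $p=q=2$, $n\geq5$; see \cite{DJ} for its infinitesimal
counterpart. The most general result is due to Florit and Guimar\~aes
\cite{FG}. They showed that, if $M^n$ is compact and $p+q<n$, then on each
component of an open dense subset the two immersions either extend
isometrically, possibly with singularities along $M^n$, or share rulings
of dimension at least $n-p-q+3$. They removed the second alternative for
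$p+q\leq4$.

Two questions remain. For $p+q\geq5$ nothing is extended over the ruled
part of the manifold. Moreover, the extensions are local, and there is no
information on how they fit together. Global extensions have been studied
in special cases, such as the round sphere in codimension two \cite{Mo2}.
Our purpose is to address both questions for all $p$ and $q$, provided
that $n$ is large enough. We construct a single canonical extension, which
is allowed to be a singular set, and we prove that $M^n$ is a boundary in
it. The statement is in the spirit of the theorem of Harvey and Lawson
\cite{HL} on boundaries of complex varieties.

\medskip

Throughout the paper $M^n$ is compact, connected and without boundary, and
immersions are of class $C^\infty$. We call $K\subset M^n$ a
{\it contact set} of the pair $\{f,\hat f\}$ if the two immersions are
congruent to first order along $K$. That is, there is a distance
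preserving affine map $\rho$, from an affine subspace of $\R^{n+p}$ into
$\R^{n+q}$, such that
$$
\rho\big(f(x)+f_*X\big)=\hat f(x)+\hat f_*X,
\qquad x\in K,\ \ X\in T_xM.
$$
Set $j=(f,\hat f)\colon M^n\to\V:=\R^{n+p}\times\R^{n+q}$. The {\it hull}
of the pair is
$$
N=\bigcup\,\{\conv j(K): K \text{ is a contact set}\}\subset\V.
$$
The projections $F\colon N\to\R^{n+p}$ and $\hat F\colon N\to\R^{n+q}$
extend the given immersions,
$$
f=F\circ j,\qquad \hat f=\hat F\circ j.
$$
We call them {\it isometric} if $F\circ\gamma$ and $\hat F\circ\gamma$
have the same length for every Lipschitz curve $\gamma$ in $N$. We say
that $M^n$ {\it bounds in $N$} if the map
$j^*\colon\check H^n(N;\Z_2)\to H^n(M;\Z_2)$ in \v Cech cohomology
vanishes. Equivalently, the cycle $j_*[M]$ is a boundary mod $2$ in every
neighborhood of $N$.

Our main result is the following.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+p}$ and $\hat f\colon M^n\to\R^{n+q}$ be
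isometric immersions of a compact Riemannian manifold with
$(p+1)(q+1)\leq n$. Then the hull $N$ is compact, the extensions $F$ and
$\hat F$ are isometric, and $M^n$ bounds in $N$. In fact,
$$
j^*\colon\check H^k(N;G)\to H^k(M;G)
$$
vanishes for every $k\geq(p+1)(q+1)$ and every abelian group $G$.
\end{theorem}

There is no assumption on the second fundamental forms, and no subset of
$M^n$ is discarded. In particular, the extension is nontrivial even at the
points where the immersions are ruled:

\begin{corollary}\label{everywhere}
Under the assumptions of Theorem~\ref{main}, let $x\in M^n$ satisfy
$j^{-1}(j(x))=\{x\}$, as every point does if $f$ is an embedding. Then
each neighborhood of $j(x)$ in $N$ has topological dimension at least
$n+1$.
\end{corollary}

Since the conclusion of Theorem~\ref{main} is global, it also controls the
size of a deformation. Following Gromov \cite{Gr}, define the
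{\it filling radius} of $f$ as the infimum of the $r>0$ for which $f_*[M]$
is a boundary mod $2$ in the $r$-neighborhood of $f(M)$ in $\R^{n+p}$.

\begin{corollary}\label{size}
Under the assumptions of Theorem~\ref{main}, the radius of any ball that
contains $\hat f(M)$ is at least the filling radius of $f$. In particular,
a compact embedded hypersurface of $\R^{n+1}$ that encloses a ball of
radius $r$ has no isometric immersion into a ball of $\R^{n+q}$ of radius
less than $r$, for $2q+2\leq n$.
\end{corollary}

The classical lower bound for this radius \cite{JK} depends on the maximum
of the sectional curvature, so a small wrinkle in the submanifold makes it
useless. The bound in Corollary~\ref{size} is insensitive to such
wrinkles.

\medskip

In the real analytic category we reach the whole range $p+q<n$, and we
also obtain a parametrized extension.

\begin{theorem}\label{analytic}
Let $f\colon M^n\to\R^{n+p}$ and $\hat f\colon M^n\to\R^{n+q}$ be analytic
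isometric immersions of a compact Riemannian manifold with $p+q<n$. Then:
\begin{enumerate}
\item[(i)] The map $j^*$ vanishes on $\check H^k(N;\Z_2)$ for all $k>p+q$.
Hence $M^n$ bounds in $N$, and Corollaries~\ref{everywhere} and~\ref{size}
hold, the statement on hypersurfaces for $q\leq n-2$.
\item[(ii)] There are a finite composition of blow-ups
$\pi\colon\tilde M^n\to M^n$ and an analytic map $a\colon\tilde M^n\to\V$
of rank at most $p+q$ such that the two components of
$$
\Phi\colon\tilde M^n\times[0,1]\to\R^{n+p}\times\R^{n+q},\qquad
\Phi(y,t)=(1-t)\,j(\pi(y))+t\,a(y),
$$
induce the same metric and are immersions on an open dense subset.
\end{enumerate}
\end{theorem}

Thus an analytic pair can be collapsed onto a set of dimension at most
$p+q$ along a single ruled isometric extension. Part (ii) fails for
$p+q=n$ in every even dimension; see Remark~\ref{sharp}.

We point out two limitations of Theorem~\ref{main}. We do not know whether
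it holds for smooth immersions when $p+q<n<(p+1)(q+1)$. Also, it does not
assert that $N$ is a manifold away from $j(M)$. Our singularities are
therefore more general than those in \cite{FG}, and we do not claim
singular genuine rigidity in the sense of that paper.

\medskip

The main tool is an algebraic fact. Following Moore \cite{Mo1}, a
symmetric bilinear form $\beta\colon T\times T\to W$, with values in a
space with a possibly indefinite inner product, is called {\it flat} if
$\la\beta(X,Y),\beta(Z,Z')\ra$ is symmetric in its four arguments. A
subspace is {\it null} if the inner product vanishes identically on it.
For a subspace $U\subset W$, set
$$
D(U)=\{Y\in T:\beta(Y,T)\subset U\},\qquad \delta(U)=\dim D(U)-\dim U.
$$

\begin{theorem}\label{algebra}
Let $\beta\colon T\times T\to W$ be a flat symmetric bilinear form between
finite dimensional spaces. Among the subspaces of $W$ that maximize
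$\delta$ there is a smallest one, $U_0$. This subspace is null, and
$$
\delta(U\cap U_0)\geq\delta(U)\quad\text{for every subspace }U\subset W.
$$
In particular, $\delta(U_0)\geq\dim T-\dim W$.
\end{theorem}

The usual decomposition of a flat form into a null part and a part with
large nullity \cite{DF1} requires $\min\{p,q\}\leq5$, where $(p,q)$ is the
signature of $W$, and it is false in general \cite{DF2}. Moore's lemma
\cite{Mo1}, on which \cite{FG} relies, produces null subspaces in every
signature, but they depend on the choice of a regular element.
Theorem~\ref{algebra} involves no choice. This is what allows us to pass
through the points where the ranks of the second fundamental forms change.

\medskip

In Section~\ref{flat} we prove Theorem~\ref{algebra}, and use it to attach
a star-shaped set of linear maps to each point of $M^n$.
Section~\ref{hull} contains the properties of the hull that hold in any
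codimension. Theorem~\ref{main} and its corollaries are proved in
Section~\ref{smooth}, and Theorem~\ref{analytic} in Section~\ref{ana}.

\section{The null subspace of a flat bilinear form}\label{flat}

The maximizers of $\delta$ correspond to the optimal {\it shrunk
subspaces} in the theory of noncommutative rank \cite{FR}. It is well
known there that a smallest one exists; see for example \cite{IMQ}. The
new point is that flatness forces it to be null.

\begin{proof}[Proof of Theorem~\ref{algebra}]
Since $D(U\cap U')=D(U)\cap D(U')$ and $D(U+U')\supset D(U)+D(U')$, we have
\begin{equation}\label{super}
\delta(U\cap U')+\delta(U+U')\geq\delta(U)+\delta(U').
\end{equation}
So the intersection of two maximizers is a maximizer, and there is a
smallest one, $U_0$. Taking $U'=U_0$ in \eqref{super} and using
$\delta(U+U_0)\leq\delta(U_0)$, we get $\delta(U\cap U_0)\geq\delta(U)$.
The case $U=W$ gives the last assertion.

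It remains to show that $U_0$ is null. Set $P=D(U_0)$. The subspace
$U_1=\spa\beta(P,T)$ of $U_0$ satisfies $D(U_1)\supset P$, and hence
$\delta(U_1)\geq\delta(U_0)$. By minimality,
\begin{equation}\label{spanned}
U_0=\spa\beta(P,T).
\end{equation}
Fix $X\in T$ and consider the pairing
$$
b\colon P\times U_0\to\R,\qquad b(Y,w)=\la\beta(X,Y),w\ra.
$$
Let $k$ be its rank, and let $P'\subset P$ and $U'\subset U_0$ be its left
and right kernels. Both have codimension $k$. If $Y'\in P'$ and $Z\in T$,
then $\beta(Y',Z)\in U_0$, and for every $Y\in P$ flatness gives
$$
b\big(Y,\beta(Y',Z)\big)=\la\beta(X,Y'),\beta(Y,Z)\ra
=b\big(Y',\beta(Y,Z)\big)=0.
$$
Thus $P'\subset D(U')$, and so $\delta(U')\geq\delta(U_0)$. By minimality
again, $U'=U_0$, that is, $b=0$. Since $X$ was arbitrary, \eqref{spanned}
shows that $U_0$ is null.
\end{proof}

Now let $f$ and $\hat f$ be isometric immersions of $M^n$ with second
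fundamental forms $\alpha$ and $\hat\alpha$. Endow $\V$ with the inner
product
$$
\la(v,\hat v),(w,\hat w)\ra=\la v,w\ra-\la\hat v,\hat w\ra.
$$
By the Gauss equation, $\beta=(\alpha,\hat\alpha)$ is a flat form at each
point $x$, with values in the subspace
$W_x=T_f^\perp M(x)\times T_{\hat f}^\perp M(x)$ of $\V$, which has
dimension $p+q$.

For any linear map $\sigma$ between Euclidean vector spaces, write
\begin{equation}\label{usigma}
U(\sigma)=\{(\xi,\hat\xi):\sigma\xi=\hat\xi,\ \ \sigma^t\hat\xi=\xi\}.
\end{equation}
This subspace is null, because
$\la\xi,\eta\ra=\la\sigma^t\hat\xi,\eta\ra=\la\hat\xi,\hat\eta\ra$ for any
two of its elements. Consider the vector bundle of rank $pq$
$$
\pi\colon\E=\Hom(T_f^\perp M,T_{\hat f}^\perp M)\to M^n.
$$
We call $\sigma\in\E_x$ {\it admissible} if its operator norm is at most
one and there is a subspace $U\subset U(\sigma)$ with
$\delta(U)\geq n-p-q$. Let $B\subset\E$ be the set of admissible maps.

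\begin{proposition}\label{star}
The set $B$ is compact, and each fiber $B_x=B\cap\E_x$ is nonempty and
star-shaped.
\end{proposition}

\begin{proof}
Let $\sigma_i\in B$ converge to $\sigma\in\E_x$, and let
$U_i\subset U(\sigma_i)$ be as in the definition. After passing to a
subsequence, $U_i$ and $D(U_i)$ have constant dimensions and converge to
subspaces $U\subset W_x$ and $D\subset T_xM$. By continuity,
$U\subset U(\sigma)$ and $D\subset D(U)$. Hence $\sigma$ is admissible. So
$B$ is closed in the unit ball bundle of $\E$, which is compact.

Let $U_0\subset W_x$ be given by Theorem~\ref{algebra}. Being null, it is
the graph of a linear isometry between subspaces
$L\subset T_f^\perp M(x)$ and $\hat L\subset T_{\hat f}^\perp M(x)$. Extend
this isometry by zero on $L^\perp$. The resulting map $\sigma_0$ satisfies
$U_0\subset U(\sigma_0)$, and so $\sigma_0\in B_x$.

Take any $\sigma\in B_x$, with $U\subset U(\sigma)$ and
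$\delta(U)\geq n-p-q$. For $t\in[0,1]$, the map $(1-t)\sigma_0+t\sigma$
has norm at most one, and its subspace \eqref{usigma} contains
$U\cap U_0$. Since $\delta(U\cap U_0)\geq\delta(U)$, this map is
admissible.
\end{proof}

\section{The hull of a pair}\label{hull}

No restriction on the codimensions is needed in this section. The graphs
of distance preserving affine maps are precisely the affine subspaces of
$\V$ with null direction. Hence $K\subset M^n$ is a contact set if and
only if
\begin{equation}\label{contact}
\spa\{j(x)-j(y),\ j_*X:\ x,y\in K,\ X\in T_xM\}\quad\text{is null.}
\end{equation}

\subsection*{The hull as an isometric extension}

Contact sets of smooth immersions can be very irregular, so it requires an
argument to see that $F$ and $\hat F$ are isometric. We use the induction
on hypersurfaces that is familiar from the proof of the Morse--Sard
theorem.

\begin{lemma}\label{curves}
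Let $\Theta\colon Q^d\to\V$ be a smooth map of a manifold, and let
$Z\subset Q^d$ be a subset at whose points $\im\Theta_*$ is null. Let
$\gamma$ be a Lipschitz curve in $\V$. Then $\gamma'(t)$ is a null vector
for almost every $t$ such that $\gamma(t)\in\Theta(Z)$.
\end{lemma}

\begin{proof}
Let $J$ be the set of $t$ such that $\gamma(t)\in\Theta(Z)$ and
$\gamma'(t)$ exists and is not null. We prove that $J$ has measure zero by
induction on $d$. If $d=0$, then $\Theta(Z)$ is countable and each $t\in J$
is isolated in its level set of $\gamma$, so $J$ is countable.

Let $d>0$. We are free to split $Z$ into countably many subsets. So we may
assume that $\Theta_*$ has the same rank $k$ at all points of $Z$, that
$Q^d$ is an open box in $\R^k\times\R^{d-k}$, and that, in suitable linear
coordinates of $\V$,
$$
\Theta(u,w)=(u,h(u,w)),\qquad \partial_wh=0\ \text{ on }Z.
$$
Suppose that $\partial_wh$ does not vanish to infinite order at a point of
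$Z$. Then some partial derivative of a component of $h$ vanishes there and
has nonzero gradient. Such points lie in countably many smooth
hypersurfaces of $Q^d$, to which the inductive hypothesis applies. We may
therefore assume that $\partial_wh$ vanishes to infinite order at every
point of $Z$.

For each $t\in J$ choose $z(t)\in Z$ with $\Theta(z(t))=\gamma(t)$. Let
$J_i$ be the set of $t\in J$ such that
$$
|s-t|<|z(s)-z(t)|^{d+1}\quad\text{for all }s\in J
\text{ with }0<|s-t|<1/i.
$$
The intersection of $J_i$ with an interval of length less than $1/i$ is
the image of a subset of $\R^d$ under a H\"older map of exponent $d+1$.
Since $\R^d$ has zero $(d+1)$-dimensional Hausdorff measure, $J_i$ has
measure zero.

It remains to see that the sets $J_i$ cover $J$. Otherwise, there are
$t\in J$ and a sequence $s_i\to t$ in $J\setminus\{t\}$ with
$|z(s_i)-z(t)|^{d+1}\leq|s_i-t|$. Write $z(t)=(u,w)$ and
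$z(s_i)=(u_i,w_i)$. Then $|u_i-u|=O(|s_i-t|)$ because $\gamma$ is
Lipschitz, and
$$
h(u_i,w_i)-h(u_i,w)=O\big(|z(s_i)-z(t)|^{d+2}\big)=o(|s_i-t|).
$$
Hence $\gamma(s_i)-\gamma(t)=\Theta_*(u_i-u,0)+o(|s_i-t|)$, where the
differential is taken at $z(t)$. So $\gamma'(t)\in\im\Theta_*$ is null,
which contradicts $t\in J$.
\end{proof}

\begin{proposition}\label{iso}
The hull $N$ is compact, and $F$ and $\hat F$ are isometric.
\end{proposition}

\begin{proof}
Let $e=\dim\V$, let $Q$ be the product of $e+1$ copies of $M^n$ with the
hyperplane $\{\lambda_0+\dots+\lambda_e=1\}$ of $\R^{e+1}$, and set
$$
\Theta(x_0,\dots,x_e,\lambda)=\sum_i\lambda_i\,j(x_i).
$$
Let $Z\subset Q$ be the subset where all $\lambda_i\geq0$ and
$\{x_0,\dots,x_e\}$ is a contact set. It is compact by \eqref{contact},
and $N=\Theta(Z)$ by Carath\'eodory's theorem. The vectors in
$\im\Theta_*$ have the form $\sum\lambda_i\,j_*X_i+\sum\mu_i\,j(x_i)$ with
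$\sum\mu_i=0$. By \eqref{contact}, $\im\Theta_*$ is null along $Z$.
Lemma~\ref{curves} now gives $|(F\circ\gamma)'|=|(\hat F\circ\gamma)'|$
almost everywhere, for each Lipschitz curve $\gamma$ in $N$.
\end{proof}

\subsection*{A criterion for bounding}

We will use the following two classical facts.
\begin{enumerate}
\item[(a)] {\it The Vietoris--Begle theorem} \cite[Section 6.9]{Sp}. A
continuous surjection between compact metric spaces whose fibers are
contractible induces isomorphisms in \v Cech cohomology with any
coefficients.
\item[(b)] Under a $C^\infty$ map from a manifold into Euclidean space,
the set of points where the rank is at most $\kappa$ has an image of zero
$(\kappa+1)$-dimensional Hausdorff measure \cite[3.4.3]{Fe}. A compact set
of zero $(\kappa+1)$-dimensional measure has topological dimension at most
$\kappa$ \cite[Chapter VII]{HW}, and so it has no \v Cech cohomology in
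degrees above $\kappa$.
\end{enumerate}

\begin{proposition}\label{criterion}
Let $B$ be a compact subset of a smooth manifold, $\pi\colon B\to M^n$ a
continuous map, and $\Psi$ a smooth map from that manifold into a
Euclidean space. Let $k>\kappa$ be integers and $G$ an abelian group.
Assume that:
\begin{enumerate}
\item[(1)] $\Psi$ has rank at most $\kappa$ at every point of $B$;
\item[(2)] $\pi$ maps each level set of $\Psi|_B$ onto a contact set;
\item[(3)] $\pi^*\colon H^k(M;G)\to\check H^k(B;G)$ is injective.
\end{enumerate}
Then $j^*\colon\check H^k(N;G)\to H^k(M;G)$ vanishes.
\end{proposition}

\begin{proof}
For $s\in\Sigma:=\Psi(B)$, write $K_s=\pi(B\cap\Psi^{-1}(s))$, and set
$$
C=\{(s,z)\in\Sigma\times\V: z\in\conv j(K_s)\}.
$$
By Carath\'eodory's theorem $C$ is compact. The projection $C\to\Sigma$ is
onto and has convex fibers. Hence (a), (b) and (1) give
$$
\check H^k(C;G)\cong\check H^k(\Sigma;G)=0.
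$$
By (2), the second projection maps $C$ into $N$. The map
$j\circ\pi\colon B\to N$ is the composition of this projection with the map
$B\to C$ given by $b\mapsto(\Psi(b),j(\pi(b)))$. Therefore $\pi^*j^*=0$ in
degree $k$, and we conclude by (3).
\end{proof}

\section{The smooth case}\label{smooth}

We apply Proposition~\ref{criterion} to the set $B\subset\E$ of admissible
maps. Identify $\sigma\in\E_x$ with the linear map
$A\colon\R^{n+p}\to\R^{n+q}$ that agrees with $\sigma$ on the normal space
and sends $f_*X$ to $\hat f_*X$. In this way $\E$ becomes the submanifold
of $M^n\times\Hom(\R^{n+p},\R^{n+q})$, of dimension $n+pq$, formed by the
pairs $(x,A)$ such that
\begin{equation}\label{bundle}
Af_*Z=\hat f_*Z,\qquad A^t\hat f_*Z=f_*Z,\qquad Z\in T_xM.
\end{equation}
Define on $\E$ the smooth map
$$
\Psi(x,A)=\big(A,\ \hat f(x)-Af(x),\ f(x)-A^t\hat f(x)\big).
$$

\begin{lemma}\label{rank}
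Each level set of $\Psi$ projects onto a contact set, and $\Psi$ has rank
at most $pq+p+q$ at every point of $B$.
\end{lemma}

\begin{proof}
If $\Psi(x,A)=\Psi(y,A)$, then $j(x)-j(y)$ lies in the null subspace
$U(A)\subset\V$ defined by \eqref{usigma}. By \eqref{bundle}, this subspace
also contains $j_*T_xM$. So the first assertion follows from
\eqref{contact}.

Let $(x,A)$ correspond to $\sigma\in B_x$, and take $Y\in D(U(\sigma))$.
This means that
\begin{equation}\label{adapted}
A\alpha(Y,Z)=\hat\alpha(Y,Z),\qquad A^t\hat\alpha(Y,Z)=\alpha(Y,Z),
\qquad Z\in T_xM.
\end{equation}
We claim that $(Y,0)$ is tangent to $\E$ at $(x,A)$. Choose a curve
$(x(s),A(s))$ in $\E$ through $(x,A)$ with $x'(0)=Y$, and set
$\dot A=A'(0)$. Differentiating \eqref{bundle} for $Z$ parallel along
$x(s)$, and using \eqref{adapted}, we obtain
$$
\dot Af_*Z=0,\qquad \dot A^t\hat f_*Z=0.
$$
So $\dot A$ vanishes on the tangent space of $f$ and takes values in the
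normal space of $\hat f$. That is, $(0,\dot A)$ is tangent to the fiber
$\E_x$. Subtracting it from $(Y,\dot A)$ proves the claim.

By \eqref{bundle} we have $\Psi_*(Y,0)=0$. Since $\sigma$ is admissible,
$\dim D(U(\sigma))\geq n-p-q$. Hence the rank of $\Psi$ at $(x,A)$ is at
most $(n+pq)-(n-p-q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first two assertions are Proposition~\ref{iso}. By
Proposition~\ref{star} and the Vietoris--Begle theorem, $\pi\colon B\to M^n$
induces isomorphisms in cohomology. By Lemma~\ref{rank},
Proposition~\ref{criterion} applies with $\kappa=pq+p+q$. Thus $j^*$
vanishes in all degrees $k\geq\kappa+1=(p+1)(q+1)$, and in particular in
degree $n$.
\end{proof}

The next two proofs use only the fact that $M^n$ bounds in $N$.

\begin{proof}[Proof of Corollary~\ref{everywhere}]
Suppose that $\dim(N\cap O)\leq n$ for some closed ball $O\subset\V$
centered at $j(x)$. Since $j$ is an immersion of a compact manifold and
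$j^{-1}(j(x))=\{x\}$, there is a closed coordinate disc $\Delta$ around $x$
such that $j(\Delta)\subset{\rm int}\,O$ and $j^{-1}(j(y))=\{y\}$ for all
$y\in\Delta$. Let $\theta\colon M^n\to\mathbb S^n$ be the map of degree one
mod $2$ that collapses the complement of ${\rm int}\,\Delta$ to a point.
Then $\theta$ descends to $j(M)$, and it extends by a constant to the
closed subset $j(M)\cup(N\setminus{\rm int}\,O)$ of $N$.

A map into $\mathbb S^n$ defined on a closed subset of a compact metric
space of dimension at most $n$ extends to the whole space
\cite[Chapter VI]{HW}. Applying this to $N\cap O$, we obtain a map
$\bar\theta\colon N\to\mathbb S^n$ with $\bar\theta\circ j=\theta$. This is
impossible, because $j^*$ vanishes on $\check H^n(N;\Z_2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{size}]
Let $\hat f(M)$ lie in the ball of center $c$ and radius $R$. Any point of
$N$ is a convex combination $(z,\hat z)=\sum\lambda_i\,j(x_i)$, where the
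$x_i$ belong to a contact set. The corresponding map $\rho$ sends $f(x_i)$
to $\hat f(x_i)$ and $z$ to $\hat z$. Therefore
$$
\sum_i\lambda_i|f(x_i)-z|^2=\sum_i\lambda_i|\hat f(x_i)-\hat z|^2
\leq\sum_i\lambda_i|\hat f(x_i)-c|^2\leq R^2.
$$
So every point of $F(N)$ is within distance $R$ of $f(M)$. For $R'>R$, the
preimage in $\V$ of the open $R'$-neighborhood of $f(M)$ is then a
neighborhood of $N$. As $j_*[M]$ bounds there, $f_*[M]$ bounds in the
$R'$-neighborhood of $f(M)$. Hence the filling radius of $f$ is at most
$R$.

An embedded hypersurface has odd winding number around each point that it
encloses. If it encloses a ball of radius $r$, then its open
$r$-neighborhood misses the center, so its filling radius is at least $r$.
\end{proof}

\begin{remark}
Some bound on the codimensions is necessary. Let $f$ be the inclusion of
$\mathbb S^n$ in $\R^{n+1}$, and let
$\hat f\colon\mathbb S^n\to\R^{2n+2}$ be obtained from $f$ by wrapping each
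coordinate axis around a small circle. All chords become strictly shorter.
So the contact sets are points and $N=j(M)$, while $\hat f(M)$ can be made
as small as we wish.
\end{remark}

\section{The analytic case}\label{ana}

The term $pq$ in Lemma~\ref{rank} comes from the fibers of $\E$. For
analytic immersions we avoid it by working with a foliation by contact
sets and resolving its singularities. The leaves will be fibers of the map
$$
\Gamma\colon TM\to\V,\qquad \Gamma(X)=j_*X,
$$
as in the study of defective tangent varieties in projective geometry
\cite{Za}. The first step below is an integrated form of Moore's lemma
\cite{Mo1}.

\begin{proof}[Proof of Theorem~\ref{analytic}]
{\it Step 1: the foliation.} Write $T_x=j_*T_xM$, which is a null subspace
of $\V$. For $X\in T_xM$ we have $\im\Gamma_{*X}=T_x+\beta(X,T_xM)$, and so
\begin{equation}\label{sandwich}
T_x\subset\im\Gamma_{*X}\subset T_x^\perp.
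\end{equation}
In particular, the maximal rank of $\Gamma$ is $n+r$ with $r\leq p+q$.
Choose $0\neq X_0\in T_{x_0}M$ where it is attained. Choose also a linear
map $\lambda\colon\V\to\R^n$ that is injective on $T_{x_0}$ and sends
$j_*X_0$ to the first basis vector. The components $u_1,\dots,u_n$ of
$\lambda\circ j$ are local coordinates outside a proper analytic subset of
$M^n$. Let $\partial_1,\dots,\partial_n$ be the coordinate vector fields,
so that $\partial_1(x_0)=X_0$.

Let $M_0$ be the open set where the $u_i$ are coordinates and $\Gamma$ has
rank $n+r$ at $\partial_1$. Its complement lies in a proper analytic
subset, and we will remove finitely many further such subsets from $M_0$
without changing notation. Since
$\lambda(\Gamma(\sum c_i\partial_i))=(c_1,\dots,c_n)$, the fibers of
$\Gamma$ through the section $\partial_1$ stay in this section over $M_0$.
They project onto the level sets of $\partial_1j$, whose components are the
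leaves of a foliation of $M_0$ of codimension $r$.

By the constant rank theorem,
$$
S(x):=\im\Gamma_{*\partial_1(x)}
=\spa\{\partial_ij(x),\ \partial_i\partial_1j(x):1\leq i\leq n\}
$$
is the tangent space at $\partial_1j(x)$ of the local image of $\Gamma$.
So $S$ is constant along the leaves. By \eqref{sandwich},
$$
\Pi=S\cap S^\perp
$$
is a null subspace that contains $T_x$ and is constant along the leaves.

\smallskip

{\it Step 2: the spans of the leaves.} Let $\M$ be the field of quotients
of analytic functions on $M^n$. The derivations $\partial_i$ preserve $\M$,
as one sees by solving the linear system
$$
\la\nabla\varphi,\nabla u_k\ra
=\sum_i\partial_i\varphi\,\la\nabla u_i,\nabla u_k\ra.
$$
A subspace of the $\M$-vector space $\M\otimes\V$ determines an analytic
subbundle of $M^n\times\V$ outside a proper analytic subset. We call such
subbundles {\it meromorphic}. By linear algebra over $\M$, both $S$ and
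$\Pi$ are meromorphic. Likewise, the tangent distribution
$\ker d(\partial_1j)$ of the foliation has a frame $Y_1,\dots,Y_{n-r}$
whose coefficients with respect to the $\partial_i$ lie in $\M$.

Let $\Lambda$ be the meromorphic subbundle spanned by all the derivatives
$Y_{i_1}\cdots Y_{i_k}j$ with $k\geq1$, and choose among them a basis
$v_1,\dots,v_l$ over $\M$. Shrink $M_0$ so that these form a frame of
$\Lambda$ there, and so that the finitely many fields $Y_ij$ and $Y_iv_k$
have analytic coefficients in this frame. Then $\Lambda$ is constant along
the leaves, and so is $j$ modulo $\Lambda$.

We claim that
\begin{equation}\label{dv}
v\in\Pi\ \text{ and }\ \im dv\subset\Pi
\quad\text{for every local section $v$ of }\Lambda.
\end{equation}
Take local coordinates $(s,w)$ in which the leaves are the level sets of
$s$. Then $v$ is a combination, with smooth coefficients, of derivatives
$\partial_w^Ij$ with $|I|\geq1$. The first derivatives of $j$ lie in
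$\Pi$, and $\Pi$ does not depend on $w$. Hence all the vectors
$\partial_w^Ij$ and $\partial_s\partial_w^Ij=\partial_w^I\partial_sj$ lie
in $\Pi$, and the claim follows.

Let $P_\Lambda$ and $P_\Pi$ be the orthogonal projections onto $\Lambda$
and $\Pi$ for the standard positive definite inner product of $\V$. Define
on $M_0$ the maps
\begin{equation}\label{maps}
a=j-P_\Lambda j,\qquad \Psi=(P_\Pi,\ j-P_\Pi j).
\end{equation}
Both are constant along the leaves, so they have rank at most $r$. Since
$v=a-j$ is a section of $\Lambda$, it follows from \eqref{dv} that
$\Phi=j+tv$ satisfies
\begin{equation}\label{isotropic}
\im\Phi_*\subset\Pi\quad\text{on }M_0\times\R.
\end{equation}

{\it Step 3: blowing up.} After clearing denominators, the Pl\"ucker
coordinates of a meromorphic subbundle are analytic functions on $M^n$, not
all identically zero. We use Hironaka's principalization theorem
\cite{Hi}, \cite{BM}: a nonzero ideal sheaf generated by finitely many
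analytic functions on a compact connected analytic manifold becomes locally
principal after finitely many blow-ups with smooth nowhere dense centers.
Dividing the Pl\"ucker coordinates by a local generator, we see that the
pullback of the subbundle extends analytically to the whole blown-up
manifold.

Apply this to $\Pi$ and then to $\Lambda$. We obtain a composition of
blow-ups $\pi\colon\tilde M^n\to M^n$ such that $\Pi$, $\Lambda$, and hence
the maps \eqref{maps}, extend analytically to the compact connected
manifold $\tilde M^n$. By density, $\Pi(y)$ is null and contains
$T_{\pi(y)}$ for every $y\in\tilde M^n$, the maps $a$ and $\Psi$ have rank
at most $r$ everywhere, and \eqref{isotropic} holds on
$\tilde M^n\times\R$.

If $\Psi(y)=\Psi(y')$, then $\Pi(y)=\Pi(y')$, and this subspace contains
$j(\pi(y))-j(\pi(y'))$. By \eqref{contact}, the level sets of $\Psi$
project onto contact sets. The map $\pi$ has degree one mod $2$, so
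$\pi^*$ is injective on $H^*(M;\Z_2)$ by Poincar\'e duality. Part (i) now
follows from Proposition~\ref{criterion} with $B=\tilde M^n$ and
$\kappa=p+q$.

\smallskip

{\it Step 4: the rank of $\Phi$.} By \eqref{isotropic}, the two components
of $\Phi$ induce the same metric, and both have the same rank as $\Phi$. By
analyticity, it suffices to show that this rank is $n+1$ at some point of
$M_0\times\R$.

Suppose otherwise. Since $a$ has rank at most $p+q<n$, there is $x\in M_0$
with $v(x)\neq0$. Near $(x,0)$ the map $\Phi$ has constant rank $n$, so its
local image coincides with that of $j$. Hence there is a curve $\gamma$ in
$M^n$ with $j(\gamma(t))=j(x)+tv(x)$ for small $t$. This curve is a
nonconstant geodesic, and so it extends to all $t\in\R$. Being analytic,
$f\circ\gamma$ is then a complete straight line. This contradicts the
compactness of $M^n$, and part (ii) follows.
\end{proof}

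\begin{remark}\label{sharp}
Bobenko, Hoffmann and Sageman-Furnas \cite{BHS} constructed two analytic
isometric immersions of a torus into $\R^3$ that are not related by an
ambient isometry. Their shape operators are linearly independent on an open
dense subset. Otherwise, by the Gauss equation, they would agree up to sign
on an open set of nonzero curvature, and the immersions would be congruent
by analyticity.

The products of $k$ copies of each immersion form an analytic pair with
$n=2k$ and $p=q=k$, for which the image of $\beta$ spans $W_x$ on an open
dense subset. By \cite[Section 2]{FG}, such a pair has no singular
isometric extension on any open subset. On the other hand, a map $\Phi$ as
in Theorem~\ref{analytic}(ii) would provide one. Indeed, the minors of
$\Phi_*$ are polynomials in $t$, so over a suitable open subset of $M^n$
the map $\Phi$ would be an immersion for all small $t\neq0$. Thus the
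hypothesis $p+q<n$ in part (ii) is optimal for every even $n$.
\end{remark}

\end{document}
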